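# Fourth order gradient corrections to the local density approximation for superfluid Fermi gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** The gradient expansion of the ground state energy of a two-component superfluid Fermi gas is carried to fourth order in the self-consistent mean-field model, for an arbitrary smooth trap and any scattering length. At the Feshbach resonance the term that follows the von Weizsäcker correction is

$$
F_4=-\frac{\hbar^2}{2m}\int d^3r\,\frac{n}{\xi k_F^2}\left[\frac{79Q^2-30QP+8P^2}{6075\,T^2}+\frac{36Q^2-75QP+40P^2}{19440\,(1+T^2)}\right].
$$

Here $Q=\nabla^2n/n$, $P=(\nabla n)^2/n^2$, $\xi$ is the Bertsch parameter, and $T\approx1.1622$ is the ratio of the gap to the chemical potential in the uniform gas. In contrast to its free gas counterpart, this term is negative definite. We also show that in every order beyond the second the universal prefactors are polynomials in $1/T^2$ and $1/(1+T^2)$, with rational coefficients and no constant term.

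## I. Introduction

Trapped Fermi superfluids are usually described in the local density approximation (LDA) [1]. Its corrections form a series in the gradients of the density. For the free gas the second order term is of von Weizsäcker type with prefactor $\kappa_W=1/9$ [2], and the fourth order term was found by Hodges [3].

For the superfluid the second order is well understood. Csordás, Almásy and Szépfalusy [4] calculated it in the mean-field BCS (MF-BCS) model and obtained $\kappa_W=7/27$ at unitarity. Mañes and Valle [5] determined the corresponding coefficients of the phonon effective theory [6] through the whole BCS-BEC crossover. The same order has been studied by the Wigner-Kirkwood method [7], and in the limit of many fermion flavors, where the MF-BCS model becomes exact [8].

Less is known beyond it. Carlson and Gandolfi [9] fitted a fourth order term of assumed form to Monte Carlo energies. Recently Beane *et al.* [10] computed the bulk series of the unitary mean-field grand potential numerically for isotropic power-law traps, reaching order 44 in the quartic trap and order 40 in the sextic one. They also showed that in a harmonic trap this series ends at fourth order. These coefficients refer to particular traps and to infinite scattering length. To our knowledge the functional itself, the superfluid analogue of the Hodges term, has not been derived.

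In the present paper we derive it for every scattering length and reduce it to closed form at unitarity. There we also determine the form of the prefactors to all orders. We work at zero temperature, with equal spin populations and a real positive gap. As in Refs. [3,4], the gradient expansion is understood as a formal series.

Section II defines the model, and Sec. III generates the series. Its terms are evaluated for a prescribed gap in Sec. IV, and self-consistency is imposed in Sec. V. Section VI deals with the unitary gas, Sec. VII with specific traps, and Sec. VIII gives our conclusions. The algebra is recorded in two appendices.

## II. Formulation

We set $\hbar=2m=1$ and denote by $n$ the total density of both spin states. In a trap $U$ the local chemical potential is $\alpha(\mathbf r)=\mu-U(\mathbf r)$. The quasiparticle Hamiltonian is $H=\hat\nu\tau_3+\Delta\tau_1$, where $\hat\nu=-\nabla^2-\alpha$ and the $\tau_i$ are Pauli matrices. Let us introduce

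$$
K=\tau_3(H-i\omega)=-\nabla^2+W,\qquad W=-\alpha+\Delta e_1+\omega e_2, \tag{1}
$$

with $e_1=i\tau_2$ and $e_2=-i\tau_3$. These two matrices anticommute and square to $-1$. Thus $W$ is a quaternion, and the matrix trace is twice the real part, denoted by Re.

The grand potential of the MF-BCS model is the stationary value, with respect to $\Delta(\mathbf r)$, of

$$
\Omega[\alpha,\Delta]=\mathrm{Tr}\,\hat\nu-\int\frac{d\omega}{2\pi}\,\mathrm{Tr}\ln K-\int d^3r\,\frac{\Delta^2}{g_{\rm bare}}
=\int d^3r\,(f_0+f_2+f_4+\dots). \tag{2}
$$

Here $f_{2k}$ contains $2k$ gradients. Only $f_0$ needs regularization. With $\nu=p^2-\alpha$, $E=\sqrt{\nu^2+\Delta^2}$, $\int_p=\int d^3p/(2\pi)^3$ and scattering length $a$, it reads

$$
f_0=\int_p\Big(\nu-E+\frac{\Delta^2}{2p^2}\Big)-\frac{\Delta^2}{8\pi a}. \tag{3}
$$

The energy is $F[n]+\int d^3r\,Un$, where the density functional $F[n]$ is the stationary value of $\Omega+\int d^3r\,n\alpha$ with respect to both $\alpha$ and $\Delta$.

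The series is built from the local propagator

$$
N=(p^2+W)^{-1}=\frac{\nu-\Delta e_1-\omega e_2}{D},\qquad D=\nu^2+\Delta^2+\omega^2. \tag{4}
$$

Since $D\ge\Delta^2>0$, its coefficients are analytic in $\alpha$ along the whole real axis. We may therefore derive them for $\alpha<0$, where the proper-time integrals below converge, and continue the results.

Two abbreviations will be used. For a function $R(\nu,\omega)$ we define its kernel $[\![R]\!](s)$, and for a function $h(s)$ its average $\langle h\rangle$, by

$$
\int\frac{d\omega}{\pi}R=\int_0^\infty ds\,e^{-s\nu}[\![R]\!],\qquad
\langle h\rangle=\int_0^\infty\frac{ds\,e^{s\alpha}}{(4\pi s)^{3/2}}\,h(s). \tag{5}
$$

## III. Perturbation series for the grand potential

We write $\mathrm{Tr}\ln K=-\int ds\,s^{-1}\,\mathrm{Tr}\,e^{-sK}$ and expand in the Fourier components of $W$, as in the world-line method [11]. Each term describes a loop of length $s$ carrying momentum $\mathbf p+\boldsymbol\kappa(t)$. The function $\boldsymbol\kappa(t)$ is constant between vertices and jumps at each vertex by the wave vector of that vertex. The integral over $\mathbf p$ gives $(4\pi s)^{-3/2}e^{-sV}$, where

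$$
V=\frac1{2s^2}\int_0^s\!dt_1\!\int_0^s\!dt_2\;d_{12},\qquad d_{ij}=\big(\boldsymbol\kappa(t_i)-\boldsymbol\kappa(t_j)\big)^2. \tag{6}
$$

The contribution with $2k$ gradients comes from $(-sV)^k/k!$. Its $2k$ times cut the loop into $2k$ arcs. The vertices on an arc of length $s_i$ sum to $e^{-s_iW(\mathbf r)}$, whose Laplace transform is $N$. The momentum $\mathbf q_i$ transferred along the arc acts on this factor as $-i\nabla$. For each cyclic order of the times, the integration over them gives $s$ times a convolution of the arcs. Therefore

$$
f_{2k}=\frac{(-1)^k}{2^kk!}\sum_{\text{cyclic orders}}\Big\langle s^{-k}\,[\![\,d_{12}d_{34}\cdots d_{2k-1,2k}\;\mathrm{Re}\,(\underbrace{N\cdots N}_{2k})\,]\!]\Big\rangle . \tag{7}
$$

For $k=1$ one has $d_{12}=-\mathbf q_1\cdot\mathbf q_2$. For $k=2$ the six cyclic orders produce each pairing of four consecutive points twice. Using $\sum_i\mathbf q_i=0$, one finds

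$$
\tfrac12(d_{12}d_{34}+d_{23}d_{41}+d_{13}d_{24})
=q_1^2q_3^2+q_2^2q_4^2+(\mathbf q_1\!\cdot\!\mathbf q_3)(\mathbf q_2\!\cdot\!\mathbf q_4)
-(\mathbf q_1\!\cdot\!\mathbf q_2)(\mathbf q_3\!\cdot\!\mathbf q_4)-(\mathbf q_2\!\cdot\!\mathbf q_3)(\mathbf q_4\!\cdot\!\mathbf q_1).
$$

With $N_i=\partial_iN$ and summation over repeated indices, it follows that

$$
f_2=-\tfrac12\big\langle s^{-1}[\![\mathrm{Re}\,N_iN_i]\!]\big\rangle, \tag{8}
$$

$$
f_4=\tfrac12\big\langle s^{-2}[\![\mathrm{Re}\{2(N\nabla^2N)^2+N_iN_jN_iN_j-2N_iN_iN_jN_j\}]\!]\big\rangle. \tag{9}
$$

Equations (8) and (9) are Chan's derivative expansion for a matrix potential [12], applied to the operator (1).

## IV. Gradient expansion for a prescribed gap

### A. Local density approximation

Everything will be expressed through two functions of $\alpha$ and $\Delta$,

$$
\rho=\int_p\Big(1-\frac\nu E\Big),\qquad G=\int_p\Big(\frac1E-\frac1{p^2}\Big), \tag{10}
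$$

and their derivatives $\rho_r=\partial_\alpha^r\rho$ and $G_r=\partial_\alpha^rG$. For $\alpha>0$ one has $\rho=\alpha^{3/2}j_1/2\pi^2$ and $G=\alpha^{1/2}i_1/2\pi^2$, where $j_1$ and $i_1$ are the combinations of complete elliptic integrals given in Ref. [4]. The definitions imply

$$
\partial_\Delta G_r=-\rho_{r+1}/\Delta,\qquad \partial_\Delta\rho_r=\Delta G_{r+1}. \tag{11}
$$

The LDA gap $\Delta_0(\alpha)$ solves $G=-1/(4\pi a)$, and the LDA density is $n=\rho$. Along this solution

$$
b\equiv-\frac{d\Delta_0}{d\alpha}=-\frac{\Delta G_1}{\rho_1},\qquad
\partial_\Delta^2f_0=\rho_1>0,\qquad \frac{dn}{d\alpha}=\rho_1(1+b^2). \tag{12}
$$

### B. Second order

The kernels are combinations of

$$
\phi_l=J_l(z)/z^l,\qquad z=s\Delta,
$$

where $J_l$ is a Bessel function. Appendix A reduces every average $\langle s^r\phi_l\rangle$ to $\rho$ and $G$. Inserting $N_i=-N(\partial_iW)N$ in Eq. (8) and using Eq. (B3), we obtain

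$$
12f_2=\rho_2(\nabla\alpha)^2+2\Delta G_2\,\nabla\alpha\cdot\nabla\Delta+C(\nabla\Delta)^2,\qquad C=G_1-\rho_2+\frac{\rho}{\Delta^2}. \tag{13}
$$

This holds for independent profiles $\alpha(\mathbf r)$ and $\Delta(\mathbf r)$.

### C. Fourth order

Because $\Omega$ is stationary, $f_4$ is needed only at $\Delta=\Delta_0(\alpha)$. In that case

$$
\nabla W=-u\nabla\alpha,\quad u=1+be_1,\qquad \nabla^2W=w=w_0+w_1e_1,
$$

with $w_0=-\nabla^2\alpha$ and $w_1=\nabla^2\Delta_0$. The real part in Eq. (9) becomes $2R_1-8(\nabla\alpha)^2R_2+(\nabla\alpha)^4R_3$, where

$$
R_1=\mathrm{Re}\{(N^3w)^2\},\quad R_2=\mathrm{Re}\{N^3wN^3uNu\},\quad R_3=\mathrm{Re}\{8(N^3uNu)^2-(N^2u)^4\}. \tag{14}
$$

Appendix B gives $[\![R_1]\!]=s^4\Phi_1/5!$, $[\![R_2]\!]=s^5\Phi_2/6!$ and $[\![R_3]\!]=s^6\Phi_3/6!$. With the shorthand $\Psi=\phi_{-1}+\phi_0+\phi_1+3\phi_2$,

$$
\begin{aligned}
\Phi_1={}&w_0^2\phi_{-1}+2w_0w_1z\phi_0-w_1^2\Psi,\\
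\Phi_2={}&w_0\big[\phi_{-1}+2bz\phi_0-b^2(\phi_{-1}+\phi_0-2\phi_1+\tfrac32\phi_2)\big]\\
&+w_1\big[z\phi_0-2b\Psi-b^2z(\phi_0+\phi_1+\tfrac92\phi_3)\big],\\
\Phi_3={}&\phi_{-1}+4bz\phi_0-b^2(6\phi_{-1}+6\phi_0-2\phi_1+24\phi_2)\\
&-4b^3z(\phi_0+\phi_1-\phi_2+6\phi_3)+b^4(\phi_{-1}+2\phi_0-3\phi_1+6\phi_2-39\phi_3).
\end{aligned} \tag{15}
$$

Hence

$$
f_4=\frac{\langle s^2\Phi_1\rangle}{120}-\frac{(\nabla\alpha)^2\langle s^3\Phi_2\rangle}{180}+\frac{(\nabla\alpha)^4\langle s^4\Phi_3\rangle}{1440}. \tag{16}
$$

If one sets $b=w_1=0$ and lets $\Delta\to0$, this reduces to the fourth order Wigner-Kirkwood term of the normal gas [13].

## V. Self-consistent fourth order corrections in the MF-BCS model

Consider a functional $A_0+A_2+A_4+\dots$ of a field $\varphi$, where $A_0=\int d^3r\,h(\varphi)$ has a nondegenerate stationary point $\varphi_0$. The first shift of the field is $-(\delta A_2/\delta\varphi)/h''$. The fourth order part of the stationary value is then

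$$
A_4-\int d^3r\,\frac{(\delta A_2/\delta\varphi)^2}{2h''},
$$

evaluated at $\varphi_0$. We apply this rule twice.

First we eliminate the gap. The functional derivative of $\int f_2$ with respect to $\Delta$, taken at $\Delta_0$, is

$$
S=-\tfrac1{12}\Big[2\Delta G_2\nabla^2\alpha+2C\nabla^2\Delta_0+\big(\Delta G_3-2b\,\partial_\alpha C+b^2\partial_\Delta C\big)(\nabla\alpha)^2\Big]. \tag{17}
$$

The gap is shifted by $\Delta_2=-S/\rho_1$, and the self-consistent grand potential has the corrections

$$
\Omega_2=\int d^3r\,\lambda(\alpha)(\nabla\alpha)^2,\qquad 12\lambda=\rho_2-2b\Delta G_2+b^2C, \tag{18}
$$

$$
\Omega_4=\int d^3r\,\Big(f_4-\frac{S^2}{2\rho_1}\Big). \tag{19}
$$

The fourth order correction to the density in any trap is $-\delta\Omega_4/\delta\alpha$.

Next we eliminate $\alpha$ at fixed density. The second derivative of the LDA term is now $-dn/d\alpha$. This gives $F_2=\Omega_2$ and

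$$
F_4[n]=\int d^3r\left\{f_4-\frac{S^2}{2\rho_1}+\frac{\big[2\lambda\nabla^2\alpha+(d\lambda/d\alpha)(\nabla\alpha)^2\big]^2}{2\rho_1(1+b^2)}\right\}. \tag{20}
$$

In $F_2$ and $F_4$, the quantities $\alpha$ and $\Delta$ are those of the uniform gas of density $n(\mathbf r)$.

Equation (20) is the fourth order functional for arbitrary scattering length. By Eq. (11) and Appendix A, its coefficients are explicit rational functions of $\alpha$, $\Delta$, $n$ and $1/(4\pi a)$. No integral beyond those of the uniform equation of state is required.

In the BCS limit $\Delta/\alpha$ is exponentially small and $d\ln\Delta_0/d\ln\alpha$ is large. The leading terms are those of order $\Delta^{-2}$ in which all gradients act on $\chi=\ln\Delta_0$. They follow from

$$
\langle s^2\phi_2\rangle\simeq\frac{4n\alpha}{5\Delta^4},\quad \langle s^4\phi_3\rangle\simeq\frac{16n\alpha}{5\Delta^6},\quad S\simeq-\frac{n\nabla^2\chi}{6\Delta},\quad \rho_1\simeq\frac{3n}{2\alpha},
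$$

with the result

$$
F_4\simeq-\int d^3r\,\frac{n\alpha}{\Delta^2}\left\{\frac{(\nabla^2\chi)^2}{108}+\frac{[\nabla^2\chi-(\nabla\chi)^2]^2}{50}+\frac{(\nabla\chi)^4}{150}\right\}. \tag{21}
$$

This does not approach the Hodges term, since the length controlling the expansion is the size of a Cooper pair.

In the BEC limit we use $a$ as the unit of length, and put $\alpha=-1+\eta$ and $\psi^2=\Delta^2/16\pi$. To order $\psi^2$, Eqs. (3), (13) and (16) give

$$
f_0+f_2+f_4=-\big(\eta+\tfrac14\eta^2\big)\psi^2+\tfrac14\big(1+\tfrac12\eta\big)(\nabla\psi)^2+\tfrac16\psi\nabla\eta\cdot\nabla\psi-\tfrac1{64}(\nabla^2\psi)^2+\dots
$$

At fixed density the leading solution is $\psi=\sqrt n$ and $\eta=-\nabla^2\psi/4\psi$. Inserting it in the remaining terms and restoring $a$, we get

$$
F_4\simeq\frac{a^2}{768}\int d^3r\,n\,(2Q^2-QP),\qquad Q=\frac{\nabla^2n}{n},\quad P=\frac{(\nabla n)^2}{n^2}. \tag{22}
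$$

This limit can be checked independently. A dimer has mean square size $a^2/2$, so twice the density of dimer centers is $\tilde n=n-(a^2/48)\nabla^2n+\dots$. Expanding the kinetic energy $\frac14\int d^3r\,(\nabla\sqrt{\tilde n})^2$ of the dimers reproduces Eq. (22).

## VI. Universal prefactors at unitarity

### A. Fourth order

At the Feshbach resonance $G=0$. Then $\Delta_0=T\alpha$, $b=-T$ and $\alpha=\xi k_F^2$, where $k_F=(3\pi^2n)^{1/3}$, $T\approx1.1622$ and $\xi\approx0.5906$ [4,8]. Let us introduce

$$
X=\frac1{T^2},\qquad Y=\frac1{1+T^2},\qquad L=\frac{\nabla^2\alpha}{\alpha},\qquad M=\frac{(\nabla\alpha)^2}{\alpha^2},
$$

and note that $XY=X-Y$. The values listed in Eq. (A5) give

$$
\lambda=\frac{7n}{48\alpha^2},\qquad S=-\frac{Tn}{12\alpha}\Big[X(2L+M)+\tfrac38Y(4L-5M)\Big]. \tag{23}
$$

The first relation means $F_2=\frac7{27}\int d^3r\,(\nabla\sqrt n)^2$. The second gives $\Delta_2=[4(7T^2+4)L-(7T^2-8)M]/144T$. Both agree with Ref. [4].

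With Eqs. (A5) and (A6), the three averages in Eq. (16) are, at $\alpha=1$ and in units of $n$,

$$
\langle s^2\Phi_1\rangle=-\big(\tfrac{12}5X+\tfrac98Y\big)L^2,\quad
\langle s^3\Phi_2\rangle=\big(\tfrac35X-\tfrac{63}{16}Y\big)L,\quad
\langle s^4\Phi_3\rangle=-\tfrac{24}5X-\tfrac{603}{32}Y .
$$

Consequently

$$
f_4=-\frac n\alpha\left[X\,\frac{6L^2+LM+M^2}{300}+Y\,\frac{48L^2-112LM+67M^2}{5120}\right]. \tag{24}
$$

Using $\rho_1=3Yn/2\alpha$, $X/Y=1+X$ and $Y/X=1-Y$, we also find

$$
\frac{S^2}{2\rho_1}=\frac n\alpha\left[\frac{49}{1728}\Big(L-\frac M4\Big)^2+X\,\frac{(2L+M)^2}{432}-Y\,\frac{(4L-5M)^2}{3072}\right]. \tag{25}
$$

The fourth order grand potential in an arbitrary trap is therefore

$$
\Omega_4=-\int d^3r\,\frac n\alpha\left[\frac{49}{1728}\Big(L-\frac M4\Big)^2+X\,\frac{316L^2+136LM+61M^2}{10800}+Y\,\frac{16L^2-34LM+19M^2}{3840}\right], \tag{26}
$$

where $n$ is the LDA density belonging to $\alpha=\mu-U$.

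The last term of Eq. (20) equals $\frac{49}{1728}(n/\alpha)(L-M/4)^2$ and cancels the first term of Eq. (26). Substituting $L=\frac23Q-\frac29P$ and $M=\frac49P$ in the remainder, we arrive at

$$
\boxed{\,F_4[n]=-\int d^3r\,\frac{n}{\xi k_F^2}\left[\frac{79Q^2-30QP+8P^2}{6075\,T^2}+\frac{36Q^2-75QP+40P^2}{19440\,(1+T^2)}\right].} \tag{27}
$$

Both quadratic forms are positive definite, because $30^2<4\cdot79\cdot8$ and $75^2<4\cdot36\cdot40$. Thus $F_4<0$ for every nonuniform density.

The part of $F$ quadratic in a small density modulation yields the static density response at wave number $q$:

$$
\frac{\chi_n(0)}{\chi_n(q)}=1+\frac7{36}\frac{q^2}{\xi k_F^2}-\Big(\frac{79X}{2025}+\frac Y{180}\Big)\frac{q^4}{\xi^2k_F^4}+\dots \tag{28}
$$

Numerically the integrand of Eq. (27) is

$$
-0.0176\,\frac{n}{k_F^2}\,\big(Q^2-0.509\,QP+0.178\,P^2\big).
$$

For the free gas it is $+\frac1{270}(n/k_F^2)(Q^2-\frac98QP+\frac13P^2)$ [3]. Pairing reverses the sign of the $Q^2$ term and makes it almost five times larger. Comparison with Eq. (22) shows that this coefficient passes through zero on the BEC side of the resonance.

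Carlson and Gandolfi [9] used the term $c_4(\nabla^2\sqrt n)^2/n^{2/3}$ and described their Monte Carlo data with $c_4<0$. Equation (27) derives this sign within the MF-BCS model, and matching the $Q^2$ terms gives $c_4\approx-0.0074$. Their form is proportional to $Q^2-QP+P^2/4$, so it differs from Eq. (27) beyond linear response. As they pointed out, a negative fourth order term must be treated perturbatively.

### B. All orders

The constant $T$ drops out of $\kappa_W$, whereas Eq. (27) has no $T$-independent part. We now show that this pattern is general. By scale invariance,

$$
F_{2k}=\int d^3r\;n\,(\xi k_F^2)^{1-k}\sum_{\mathcal M}c_{\mathcal M}\,\mathcal M ,
$$

where the $\mathcal M$ are contracted products of factors $(\partial\cdots\partial n)/n$ with $2k$ derivatives in all. The statement is the following.

*For every $k\ge2$ the prefactors $c_{\mathcal M}$ can be written as polynomials in $X$ and $Y$ with rational coefficients and no constant term.*

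Put $\Delta=T\sigma$, choose units with $\alpha=\sigma=1$ at the point considered, and divide out the common factor $\rho$. The recursions (A3) and (A4), started from $G_0=0$ and $\rho_0=1$, express every $I_{r,l}=\langle s^r\phi_l\rangle$ as an element of the ring $\mathbb Q[T^2,X,Y]$. In these expressions we may regard $T$ as a variable. Induction in both directions of $r$, and then of $l$, gives for $T\to\infty$

$$
G_r=O(T^{-r-1}),\qquad\rho_r=O(T^{-r}),\qquad I_{r,l}=O(T^{-r-1}). \tag{29}
$$

Consider a term of Eq. (7) with $j$ differentiated factors $\alpha$ and $j'$ differentiated factors $\sigma$. It contains $2k+j+j'$ propagators. A product of $e_1$'s and $e_2$'s has a real part only if each occurs an even number of times. After eliminating $\omega^2=D-\nu^2-\Delta^2$, Eq. (A1) therefore shows that the coefficient of this term is a rational combination of

$$
T^{i+j'}\,I_{k+j+j'+i-2,\,l}\qquad\text{with } i+j'\text{ even}.
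$$

The LDA term $f_0=-\Delta^2I_{0,1}$ has the same form with $k=0$.

Differentiating a coefficient with respect to $\alpha$ raises the first index of $I$ by one. Differentiating with respect to $\sigma$ preserves the form, because $\partial_\sigma I_{r,l}=-T^2\sigma I_{r+2,l+1}$. Hence every Taylor coefficient of $f_{2k}$ involving $j$ factors of $\alpha$, differentiated or not, belongs to $\mathbb Q[T^2,X,Y]$ and is $O(T^{1-k-j})$.

Such a coefficient is even in $T$, so it is bounded at infinity even for $k=j=0$. By partial fractions it lies in $\mathbb Q[X,Y]$. Its constant term, which is its value at $T=\infty$, vanishes whenever $k+j\ge2$.

To obtain $F[n]$, one solves the stationarity conditions for $\alpha$ and $\sigma$ order by order. The only division required is by the determinant of the Hessian of $f_0$,

$$
\frac32\begin{pmatrix}-Y&Y-1\\Y-1&1-Y\end{pmatrix}.
$$

The inverse of this determinant is $-\frac49(1+X)$. It follows that all $c_{\mathcal M}$ belong to $\mathbb Q[X,Y]$.

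Their constant terms are obtained by setting $X=Y=0$ throughout this procedure. Only the coefficients with $k+j\le1$ then survive. In particular $f_4,f_6,\dots$ vanish, and the shift of $\alpha$ enters linearly and only through $f_0+n\alpha$. It acts as a Lagrange multiplier that forces $\sigma$ to keep its LDA value. The stationary value then has terms of orders zero and two only, which proves the statement.

In this sense the Thomas-Fermi-Weizsäcker functional of Ref. [4] is exactly the $T$-independent part of the whole series. The prefactors of the grand potential also lie in $\mathbb Q[X,Y]$, since eliminating $\sigma$ alone requires only $1/(1-Y)=1+X$.

## VII. Harmonic and power-law trapping

For the unitary gas in an isotropic harmonic trap, $\alpha=\mu(1-\varrho^2)$ with $\varrho=r/R_{TF}$. The small parameter is $\epsilon=\hbar\omega_0/2\mu=(d/R_{TF})^2$, where $\omega_0$ is the trap frequency and $d$ the oscillator length. Let $v=\varrho^2/(1-\varrho^2)$.

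Functional differentiation shows that a term $(n/\alpha)(c_1L^2+c_2LM+c_3M^2)$ in the grand potential changes the density by the relative amount

$$
\frac{\epsilon^4}{(1-\varrho^2)^4}\big[162c_1+48c_2+(180c_1-80c_2-160c_3)v-(140c_2+168c_3)v^2\big].
$$

Equation (26) then gives

$$
\begin{aligned}
\frac{n}{n_{\rm LDA}}={}&1-\frac{7\epsilon^2(6+v)}{24(1-\varrho^2)^2}
-\frac{\epsilon^4}{(1-\varrho^2)^4}\bigg[\frac{49(276+420v+119v^2)}{3456}\\
&+X\,\frac{7215+4530v-3661v^2}{1350}+Y\,\frac{30+80v+49v^2}{120}\bigg]+\dots
\end{aligned} \tag{30}
$$

This extends the profile of Ref. [4] from relative order $(d/R_{TF})^4$ to $(d/R_{TF})^8$. Successive terms become comparable at $1-\varrho^2\sim\epsilon^{2/3}$, where the expansion ceases to apply.

The integral (26) diverges at the edge of the cloud. Its bulk part is defined by analytic continuation of the radial integrals, which are Euler beta functions $\mathrm B$ [10]. For $\alpha=\mu(1-\varrho^\beta)$ with even $\beta$, the integrals of $L^2$, $LM$ and $M^2$ are in the ratio

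$$
(\beta+1)^2:\tfrac23(\beta+1)(2\beta-1):\tfrac4{15}(2\beta-1)(3\beta-1).
$$

With $\epsilon^2=1/(\mu R_{TF}^2)$ and central LDA density $n_c$, we obtain

$$
\begin{aligned}
\frac{\Omega_4^{\rm bulk}}{\mu n_cR_{TF}^3}={}&-4\pi\beta\,\mathrm B\Big(2-\frac1\beta,-\frac12\Big)\,\epsilon^4
\bigg[\frac{49(26\beta^2+95\beta+81)}{103680}\\
&+X\,\frac{2231\beta^2+2405\beta+906}{40500}+Y\,\frac{\beta^2-15\beta+41}{3600}\bigg].
\end{aligned} \tag{31}
$$

This gives the fourth order coefficient in closed form for the family of traps studied numerically in Ref. [10]. We have not compared it with the numerical tables of that work. By Sec. VI B, each higher coefficient of these series is likewise a beta function times a polynomial in $X$ and $Y$ with rational coefficients.

For an anisotropic harmonic trap put $\epsilon_i=\hbar\omega_i/2\mu$ and $\bar\epsilon^2=\frac13\sum_i\epsilon_i^2$. Rescaling the axes and averaging over angles gives

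$$
\begin{aligned}
\frac{\Omega^{\rm bulk}}{\Omega_{\rm LDA}}={}&1-14\bar\epsilon^2-\Big(\frac{1225}{27}+\frac{62464}{675}X+\frac{16}{15}Y\Big)\bar\epsilon^4\\
&-\Big(\frac{98}{405}+\frac{7808}{10125}X+\frac{152}{225}Y\Big)\sum_i(\epsilon_i^2-\bar\epsilon^2)^2 .
\end{aligned} \tag{32}
$$

All higher bulk terms vanish for harmonic traps, including anisotropic ones [10]. Equation (32) is therefore the complete bulk series of the model.

## VIII. Summary and Conclusions

We have obtained the fourth order term of the density functional of the MF-BCS model for any trap and any scattering length, Eq. (20). At unitarity it takes the closed, negative definite form (27), which contains no constants other than $\xi$ and $T$. No new constant appears at any higher order either, and the von Weizsäcker term is the only gradient correction with a $T$-independent part.

The results have two limitations. First, they describe the interior of the cloud. The edge layer contributes separately to the total energy, with terms that are parametrically larger than the fourth order bulk term [14], so Eq. (32) is not the full grand potential. Second, the prefactors are those of mean-field theory. Fluctuations will modify them, as they modify $\xi$, and the zero-point motion of phonons adds logarithms at this order [15].

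## Appendix A: Frequency and momentum integrals

For $0\le j\le2l$,

$$
[\![\nu^jD^{-l-1}]\!]=\frac{s^{2l-j}}{2^l\,l!}\sum_{r\ge0}\binom j{2r}(2r-1)!!\;\phi_{l-j+r}. \tag{A1}
$$

For $j=0$ this follows from the $\omega$ integral and the standard Laplace transform of $s^lJ_l(s\Delta)$. Each factor $\nu$ then acts as $d/ds$ without boundary terms, and one uses $s^{-1}\frac{d}{ds}(s^{2l}\phi_l)=s^{2l-2}\phi_{l-1}$. The Bessel recurrence reads

$$
z^2\phi_{l+1}=2l\phi_l-\phi_{l-1}. \tag{A2}
$$

Let $I_{r,l}=\langle s^r\phi_l\rangle$. Where the integral diverges at $s=0$, it is defined by continuation in the exponent $3/2$ of Eq. (5). This reproduces the subtractions in Eqs. (3) and (10), and defines $G_r$ and $\rho_r$ for negative $r$. Then

$$
\begin{gathered}
I_{r,-1}=-\rho_{r+1},\qquad I_{r,0}=G_r,\qquad I_{r,1}=\rho_{r-1}/\Delta^2,\\
\Delta^2I_{r+2,l+1}=2lI_{r,l}-I_{r,l-1}.
\end{gathered} \tag{A3}
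$$

The functions $G_r$ and $\rho_r$ are homogeneous in $(\alpha,\Delta)$, of degrees $\frac12-r$ and $\frac32-r$. Euler's relation and Eq. (11) give

$$
\alpha G_{r+1}-\rho_{r+1}=(\tfrac12-r)G_r,\qquad \Delta^2G_{r+1}+\alpha\rho_{r+1}=(\tfrac32-r)\rho_r. \tag{A4}
$$

These relations reduce all $I_{r,l}$ to $\rho$ and $G$.

At unitarity, with $\alpha=1$ and in units of $\rho$,

$$
\begin{gathered}
\rho_{-1}=\tfrac25,\quad G_1=\rho_1=\tfrac32Y,\quad G_2=0,\quad\rho_2=\tfrac34Y,\quad G_3=\rho_3=-\tfrac38Y^2,\\
G_4=\tfrac32Y^3,\qquad\rho_4=\tfrac32Y^3-\tfrac{15}{16}Y^2,\\
G_5=-9Y^4+\tfrac{75}{32}Y^3,\qquad\rho_5=-9Y^4+\tfrac{243}{32}Y^3,
\end{gathered} \tag{A5}
$$

and

$$
\begin{gathered}
I_{2,2}=\tfrac45X^2,\qquad I_{3,2}=2X^2-\tfrac32XY,\qquad I_{4,2}=3X^2Y,\\
I_{5,2}=\tfrac32X^2Y+\tfrac38XY^2,\quad I_{4,3}=\tfrac{16}5X^3-\tfrac32X^2Y,\quad I_{5,3}=8X^3-\tfrac{27}4X^2Y.
\end{gathered} \tag{A6}
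$$

## Appendix B: Second and fourth order kernels

Write $N^j=A_j-B_j(\Delta e_1+\omega e_2)$. The real coefficients $A_j$ and $B_j$ follow from Eq. (4) and $N^2=(2\nu N-1)/D$. Since $\partial_\alpha N^j=jN^{j+1}$, Eq. (A1) gives for $j\ge2$

$$
[\![A_j]\!]=\frac{s^{j-2}\phi_{-1}}{(j-1)!},\qquad[\![B_j]\!]=\frac{s^{j-1}\phi_0}{(j-1)!}. \tag{B1}
$$

We use the quaternion identities

$$
\mathrm{Re}(xy)=2\,\mathrm{Re}\,x\;\mathrm{Re}\,y-\mathrm{Re}(\bar xy),\qquad uNu=2\,\mathrm{Re}(Nu)\,u-|u|^2\bar N,
$$

together with $|N|^2=1/D$. For any $w=w_0+w_1e_1$ they give

$$
\mathrm{Re}\{(N^jw)^2\}=w_0^2A_{2j}+2w_0w_1\Delta B_{2j}+w_1^2(2\Delta^2B_j^2-D^{-j}). \tag{B2}
$$

For $j=2$ one has $3!\,[\![2B_2^2]\!]=s^4(\phi_1+\phi_2)$ and $3!\,[\![D^{-2}]\!]=3s^2\phi_1$. With Eq. (A2),

$$
[\![\mathrm{Re}\{(N^2w)^2\}]\!]=\frac{s^2}{3!}\big[w_0^2\phi_{-1}+2w_0w_1z\phi_0-w_1^2(\phi_{-1}+\phi_0+\phi_1)\big]. \tag{B3}
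$$

The case $j=3$ of Eq. (B2) is $R_1$. For $R_2$ and $R_3$ we need

$$
\begin{aligned}
Z_1&=\mathrm{Re}\{N^3uNu\}=A_4+2b\Delta B_4+b^2(2\Delta^2B_3-A_2)/D,\\
Z_2&=\mathrm{Re}\{(N^2u)^2\}=A_4+2b\Delta B_4+b^2(2\Delta^2B_2^2-D^{-2}).
\end{aligned}
$$

Then $R_2=2Z_1\mathrm{Re}(N^3w)-D^{-3}\mathrm{Re}(\bar wuNu)$, or explicitly

$$
\begin{aligned}
R_2={}&w_0\Big[A_7+2b\Delta B_7+b^2\,\frac{2\Delta^2B_6-A_5}{D}\Big]\\
&+w_1\Big[\Delta B_7+2b\Big(2\Delta^2B_3B_4-\frac{\nu}{D^4}\Big)+b^2\Delta\,\frac{4\Delta^2B_3^2-B_5-2D^{-3}}{D}\Big].
\end{aligned}
$$

The kernels not covered by Eq. (B1) follow from Eq. (A1):

$$
\begin{aligned}
5!\,[\![2B_3^2]\!]&=s^6(\phi_1+\phi_2+3\phi_3),&5!\,[\![D^{-3}]\!]&=15s^4\phi_2,\\
6!\,[\![2B_6/D]\!]&=s^7(\phi_1-2\phi_2+\tfrac32\phi_3),&6!\,[\![A_5/D]\!]&=s^5(3\phi_0-\tfrac{15}2\phi_1+\tfrac{15}2\phi_2),\\
6!\,[\![2B_3B_4]\!]&=s^7(\phi_1+\phi_2+3\phi_3),&6!\,[\![\nu/D^4]\!]&=15s^5\phi_2,\\
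6!\,[\![4B_3^2/D]\!]&=s^8(\phi_2+\tfrac92\phi_4),&6!\,[\![B_5/D+2/D^4]\!]&=s^6(3\phi_1-\tfrac92\phi_2+\tfrac{63}2\phi_3).
\end{aligned}
$$

Removing the factors $z^2$ with Eq. (A2) gives $\Phi_1$ and $\Phi_2$.

Finally,

$$
R_3=16Z_1^2-2Z_2^2-7(1+b^2)^2D^{-4}=7A_8+28b\Delta B_8+\dots
$$

The remaining terms are listed in the table, with $h=\nu^2$. Powers of $D$ are suppressed, since they are fixed by $R_3$ being homogeneous of degree $-8$ in $(\nu,\Delta,\omega)$. For a term with the factor $\Delta^i$, the last column is $7!/s^{6+i}$ times the kernel of the middle column.

| Factor | Coefficient | Kernel |
|---|---|---|
| $b^2$ | $-512h^3+800h^2-352h+22$ | $-56\phi_0+210\phi_1-840\phi_2$ |
| $b^2\Delta^2$ | $5376h^3-5888h^2+1632h-64$ | $42\phi_1-14\phi_2+168\phi_3$ |
| $b^3\Delta$ | $-32\nu(32h^2-34h+9)$ | $-112\phi_1+308\phi_2-1176\phi_3$ |
| $b^3\Delta^3$ | $32\nu(112h^2-88h+16)$ | $28\phi_2-28\phi_3+168\phi_4$ |
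| $b^4$ | $64h^2-64h+7$ | $84\phi_1-336\phi_2+147\phi_3$ |
| $b^4\Delta^2$ | $-512h^2+416h-64$ | $-56\phi_2+210\phi_3-462\phi_4$ |
| $b^4\Delta^4$ | $896h^2-512h+64$ | $7\phi_3-14\phi_4+49\phi_5$ |

Multiplying each kernel by $z^i$ and its power of $b$, adding the terms $7A_8+28b\Delta B_8$ by means of Eq. (B1), and applying Eq. (A2), one obtains $7!\,[\![R_3]\!]=7s^6\Phi_3$.
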